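\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}

\numberwithin{equation}{section}

\title[Two symmetries and the Hilbert scheme of the torus]
{Two symmetries determine\\ the zeta function of the Hilbert scheme of $n$~points\\
on a two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kassel and Reutenauer determined the coefficients of the polynomial~$C_n(q)$
that counts the $\FF_q$-points of the Hilbert scheme of $n$~points on a
two-dimensional torus. We give a short proof of their theorem, starting like them
from the infinite product generating the~$C_n(q)$. A change of variables shows
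that the sum of the coefficients of degree at most~$m$ of~$C_n(q)$ is symmetric
in $m$ and~$n$. Since $C_n(q)$ is palindromic and vanishes at~$1$, this forces
the value of every coefficient. No $q$-series identity, complex analysis or
bijection on partitions is needed. The formula for the coefficients
of~$C_n(q)/(q-1)^2$ and the zeta function follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Consider the algebra $\FF_q[x,y,x^{-1},y^{-1}]$ over the field with $q$~elements,
and write $C_n(q)$ for the number of its ideals of codimension~$n$; thus
$C_0(q)=1$. Kassel and Reutenauer showed in\,\cite{KR1} that
\begin{equation}\label{gf}
\sum_{n\geq 0} \, \frac{C_n(q)}{q^n} \, t^n
= \prod_{i\geq 1}\, \frac{(1-t^i)^2}{(1-qt^i)(1-q^{-1}t^i)} \, .
\end{equation}
As in their sequel\,\cite{KR2}, we take this equality in $\ZZ[q,q^{-1}][[t]]$ as
the definition of~$C_n(q)$ for an indeterminate~$q$.

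The $i$-th denominator is $1-Xt^i+t^{2i}$ with $X=q+q^{-1}$. So $C_n(q)/q^n$ is an
integer polynomial in~$X$ of degree at most~$n$. For $n\geq 1$ it vanishes
at~$X=2$, where the product equals~$1$. This gives two properties.

\begin{itemize}
\item[(i)]
$C_n(q)$ belongs to~$\ZZ[q]$ and is palindromic: $q^{2n}C_n(q^{-1})=C_n(q)$.

\item[(ii)]
If $n\geq 1$, then $C_n(q)=(q-1)^2P_n(q)$ for a palindromic polynomial~$P_n(q)$;
in particular $C_n(1)=0$.
\end{itemize}

For $n\geq 1$ we may therefore write
\begin{align*}
C_n(q) &= c_{n,0} \, q^n + \sum_{i=1}^n \, c_{n,i} \left( q^{n+i} + q^{n-i} \right), \\
P_n(q) &= a_{n,0}\, q^{n-1} + \sum_{i=1}^{n-1} \, a_{n,i} \left( q^{n-1+i} + q^{n-1-i} \right).
\end{align*}
Our purpose is to give simple proofs of the two main theorems of\,\cite{KR2},
which determine these coefficients. The first one involves the sums of
consecutive integers
\begin{equation*}
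T_i(k) = (i+1)+(i+2)+\cdots+(i+k) = \frac{k(k+2i+1)}{2}
\qquad (i\geq 0,\; k\geq 1).
\end{equation*}

\begin{theorem}[Kassel--Reutenauer]\label{th-c}
Let $n\geq 1$.

(a) If $n=T_0(k)$ for some $k\geq 1$, then $c_{n,0}=2\,(-1)^k$. Otherwise
$c_{n,0}=0$.

(b) For $1\leq i\leq n$,
\begin{equation*}
c_{n,i} =
\begin{cases}
(-1)^k & \text{if $n = T_i(k)$ for some $k\geq 1$,} \\
(-1)^{k-1} & \text{if $n = T_{i-1}(k)$ for some $k\geq 1$,} \\
0 & \text{otherwise,}
\end{cases}
\end{equation*}
and the first two cases never occur together.
\end{theorem}

The second theorem shows that $P_n(q)$ has no negative coefficient.

\begin{theorem}[Kassel--Reutenauer]\label{th-a}
Let $0\leq i\leq n-1$ and set $\rho = i+\sqrt{2n+i^2}$. Then $a_{n,i}$ counts the
divisors~$d$ of~$n$ with $\rho/2<d\leq\rho$.
\end{theorem}

The idea of our proof is to look at the partial sums
\begin{equation*}
s(m,n) = \text{the sum of the coefficients of $1,q,\ldots,q^m$ in $C_n(q)$,}
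\end{equation*}
some of which are shown in Table\,\ref{table-s}. By (i) and\,(ii), each row
$n\geq 1$ changes sign under the reflection $m\mapsto 2n-1-m$. The array is also
symmetric about its diagonal, as one sees on putting $t=pq$ in\,\eqref{gf}.
Applied alternately, these two reflections carry an entry either to the top row,
which consists of~$1$'s, or out of the array.

\begin{table}[ht]
\caption{\emph{The partial sums $s(m,n)$; a dot stands for $0$}}\label{table-s}
\renewcommand\arraystretch{1.15}
\noindent\[
\begin{array}{|c||rrrrrrrrrrrr|}
\hline
n\backslash m & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\
\hline\hline
0 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1\\
1 & 1 & -1 & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot\\
2 & 1 & \cdot & \cdot & -1 & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot\\
3 & 1 & \cdot & -1 & 1 & \cdot & -1 & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot\\
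4 & 1 & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & -1 & \cdot & \cdot & \cdot & \cdot\\
5 & 1 & \cdot & \cdot & -1 & \cdot & \cdot & 1 & \cdot & \cdot & -1 & \cdot & \cdot\\
6 & 1 & \cdot & \cdot & \cdot & \cdot & 1 & -1 & \cdot & \cdot & \cdot & \cdot & -1\\
\hline
\end{array}
\]
\end{table}

\begin{rem}\label{rem-earlier}
The proof in\,\cite{KR2} begins by quoting an expansion of the product from
Fine's book\,\cite[Eq.\,(10.1)]{Fi}. It derives from this the generating functions
of the~$a_{n,i}$, and then obtains the~$c_{n,i}$ as second differences. The result
was later recast in terms of odd divisors in\,\cite{KR3}.

Fine's expansion is in fact equivalent to Theorem\,\ref{th-c}. So is the classical
partial fraction expansion of the reciprocal of a theta function\,\cite{TM}, forms
of which appear in\,\cite{An, Ga} and \cite[App.\,B]{Ra}. A complete proof along
these lines must therefore establish one of these expansions. This is usually
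done by appealing to another identity (a basic hypergeometric summation or
Jacobi's triple product), by computing the residues at the poles $q=t^k$ and
adding a limiting or Liouville argument, or by contour integration as
in\,\cite{BRZ}. We need none of these steps, and we obtain both expansions as
corollaries.
\end{rem}

\begin{rem}\label{rem-Dyson}
The argument closest to ours is Dyson's combinatorial derivation of the generating
function for the crank of a partition\,\cite{Dy}, streamlined by Berkovich and
Garvan\,\cite[Sect.\,3]{BG}. Once summed over~$n$ and divided by
$\prod_{i\geq 1}(1-t^i)$, our relations \eqref{reflect} and\,\eqref{descent} become
(3.8) and\,(3.9) of\,\cite{BG}; these relations and the way of iterating them are
thus Dyson's. He proves them for an auxiliary family of partitions, defined through
the ``rank-set'', by operations on Ferrers diagrams. A further correspondence, with
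vector partitions, is then needed to link this family to the product.

Our contribution is to read both relations directly off\,\eqref{gf}, so that all
the combinatorics disappears. The two variables we use for this are familiar from
work on the triple product, for instance Wright's\,\cite{Wr}. We know of no earlier
proof of Theorem\,\ref{th-c} that proceeds in this way.
\end{rem}

Section\,\ref{sec-zeta} deduces the zeta function from Theorem\,\ref{th-c}. The two
theorems are proved in Section\,\ref{sec-proofs}, which relies only on\,\eqref{gf},
(i) and\,(ii). In Section\,\ref{sec-classical} we recover the expansions mentioned
in Remark\,\ref{rem-earlier}. The values of~$C_n(q)$ at roots of unity, found
in\,\cite{KR2} by separate arguments, are not considered here.

\section{The local zeta function}\label{sec-zeta}

The ideals counted by~$C_n(q)$ are the $\FF_q$-points of the Hilbert scheme of
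$n$~points on the two-dimensional torus. The local zeta function of this scheme
is therefore
\begin{equation*}
Z_n(t) = \exp\Biggl(\,\sum_{m\geq 1}\, C_n(q^m)\,\frac{t^m}{m}\Biggr).
\end{equation*}
The following is the result of\,\cite[Sect.\,2]{KR2} with its factors regrouped;
compare\,\cite{KR3}.

\begin{coro}
For $n\geq 1$ we have
\begin{equation*}
Z_n(t) = \prod_{\substack{i\geq 0,\; k\geq 1\\ T_i(k)=n}}
\left[ \frac{(1-q^{n+i+1}t)(1-q^{n-i-1}t)}{(1-q^{n+i}t)(1-q^{n-i}t)} \right]^{(-1)^k}
\end{equation*}
and $Z_n\bigl(1/(q^{2n}t)\bigr)=Z_n(t)$.
\end{coro}

\begin{proof}
Theorem\,\ref{th-c} amounts to the equality
\begin{equation}\label{closed}
C_n(q) = \sum_{\substack{i\geq 0,\; k\geq 1\\ T_i(k)=n}} (-1)^k
\left( q^{n+i}+q^{n-i}-q^{n+i+1}-q^{n-i-1} \right),
\end{equation}
and a term $c\,q^e$ of~$C_n(q)$ contributes the factor $(1-q^et)^{-c}$ to~$Z_n(t)$.
Replacing $t$ by $1/(q^{2n}t)$ multiplies $(1-q^{n+j}t)(1-q^{n-j}t)$
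by~$(q^nt)^{-2}$ for every~$j$, and so leaves each bracket unchanged.
\end{proof}

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem\,\ref{th-c}}

The partial sum $s(m,n)$ is the coefficient of~$q^m$ in the power series
$C_n(q)/(1-q)$. We set $s(m,n)=0$ when $m$ or~$n$ is negative.

(a) \emph{(The two symmetries)}
Put $t=pq$ in\,\eqref{gf} and divide by~$1-q$. In $\ZZ[[p,q]]$ we obtain
\begin{align*}
\sum_{m,n\geq 0} s(m,n)\, q^m p^n
&= \frac{1}{1-q}\, \prod_{i\geq 1}\, \frac{(1-p^iq^i)^2}{(1-p^iq^{i+1})(1-p^iq^{i-1})} \\
&= \prod_{i\geq 1}\, \frac{(1-p^iq^i)^2}{(1-p^{i-1}q^i)(1-p^iq^{i-1})} \, .
\end{align*}
The last product is symmetric in $p$ and~$q$. Hence
\begin{equation}\label{swap}
s(m,n)=s(n,m) \qquad (m,n\in\ZZ).
\end{equation}

Next let $n\geq 1$ and $i\geq 0$. Since $C_n(q)$ is palindromic, $s(n-i-1,n)$ is
also the sum of its coefficients of degree greater than~$n+i$. Hence
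\begin{equation}\label{reflect}
s(n+i,n)+s(n-i-1,n)=C_n(1)=0 .
\end{equation}

(b) \emph{(Descent)}
For $n\in\ZZ$ and $i\geq 0$ put $b_{n,i}=s(n+i,n)$. Then $b_{0,i}=1$, because
$C_0(q)=1$, and $b_{n,i}=0$ for $n<0$.

\begin{prop}\label{prop-b}
Let $n\geq 1$ and $i\geq 0$. If $n=T_i(k)$ for some $k\geq 1$, then
$b_{n,i}=(-1)^k$. Otherwise $b_{n,i}=0$.
\end{prop}

\begin{proof}
By \eqref{reflect} and\,\eqref{swap} we have $s(n+i,n)=-s(n,n-i-1)$, that is,
\begin{equation}\label{descent}
b_{n,i} = -\,b_{n-(i+1),\,i+1} \qquad (n\geq 1,\; i\geq 0).
\end{equation}
Apply this rule as long as the first index is positive. It subtracts
$i+1, i+2, \ldots$ from~$n$ in turn, with a change of sign each time. So
$b_{n,i}=(-1)^k\, b_{n-T_i(k),\,i+k}$, where $k\geq 1$ is least with $T_i(k)\geq n$.
This equals $(-1)^k$ if $T_i(k)=n$, and $0$ if $T_i(k)>n$.
\end{proof}

(c) \emph{(Conclusion)}
We have $c_{n,i}=s(n+i,n)-s(n+i-1,n)$, and $s(n-1,n)=-s(n,n)$ by\,\eqref{reflect}.
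Thus
\begin{equation*}
c_{n,0}=2\,b_{n,0}
\qquad\text{and}\qquad
c_{n,i}=b_{n,i}-b_{n,i-1} \quad (i\geq 1).
\end{equation*}
For $i\geq 1$ the increasing sequences $T_i$ and~$T_{i-1}$ have no common value,
since
\begin{equation*}
T_{i-1}(k) < T_i(k) < i+T_i(k) = T_{i-1}(k+1).
\end{equation*}
Theorem\,\ref{th-c} now follows from Proposition\,\ref{prop-b}. \qed

\begin{rem}
The exchange of $p$ and~$q$ is the substitution $q\mapsto t/q$. Its composite with
$q\mapsto q^{-1}$ is the usual quasi-period $q\mapsto tq$ of theta functions. The
latter cannot be substituted into the expansion\,\eqref{gf} because it crosses a
pole, which is why residues enter the analytic proofs. We avoid this by keeping
the two involutions apart: $q\mapsto q^{-1}$ acts on the product, and
$q\mapsto t/q$ on its quotient by~$1-q$. All that remains of the pole is the top
row of Table\,\ref{table-s}.
\end{rem}

\subsection{Proof of Theorem\,\ref{th-a}}

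Set $a_{n,j}=0$ for $j\geq n$. Taking the coefficient of~$q^{n+j}$ in
$C_n(q)/(1-q)=(1-q)P_n(q)$ gives $b_{n,j}=a_{n,j+1}-a_{n,j}$ for $j\geq 0$.
By Proposition\,\ref{prop-b}, with $m=k+2j+1$,
\begin{equation*}
a_{n,i} = -\sum_{j\geq i}\, b_{n,j}
= \sum_{\substack{k,m\geq 1,\; km=2n\\ m-k>2i,\; m-k \text{ odd}}} (-1)^{k-1}.
\end{equation*}
When $km=2n$, the condition $m-k>2i$ reads $m^2-2im-2n>0$, that is, $m>\rho$.
Let $\varepsilon$ be the indicator function of the even integers. The difference
$\varepsilon(m)-\varepsilon(k)$ equals $(-1)^{k-1}$ if $m-k$ is odd, and $0$
otherwise. Therefore
\begin{equation*}
a_{n,i} = \sum_{km=2n,\; m>\rho} \bigl(\varepsilon(m)-\varepsilon(k)\bigr).
\end{equation*}
Here $m$ is even exactly when $m=2d$ for a divisor~$d$ of~$n$, and $k$ is even
exactly when $m$ is itself a divisor~$d$ of~$n$. We conclude that
\begin{equation*}
a_{n,i} = \#\{\, d\mid n \,:\, 2d>\rho \,\} - \#\{\, d\mid n \,:\, d>\rho \,\},
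\end{equation*}
which is the number of divisors of~$n$ in $(\rho/2,\rho]$. \qed

\begin{rem}
This parity count replaces the manipulation of Lambert series in\,\cite{KR2},
which also separates even from odd indices and is adapted there
from\,\cite{CESM}.
\end{rem}

\section{The classical expansions}\label{sec-classical}

We end by deducing the identities from which the earlier proofs start.

\begin{coro}
Let $F(q,t)$ be the infinite product in\,\eqref{gf}. Then
\begin{equation*}
F(q,t) = 1+\sum_{k\geq 1}\, (-1)^k\, t^{k(k+1)/2}
\left( \frac{1-q}{1-qt^k}+\frac{1-q^{-1}}{1-q^{-1}t^k} \right)
\end{equation*}
and
\begin{equation*}
F(q^2,t^2) = 1+\frac{1-q^2}{2q} \sum_{k,m\geq 1}
\left( (-1)^m-(-1)^k \right) q^{k-m}\, t^{km}.
\end{equation*}
\end{coro}

The first formula is the partial fraction expansion, and the second is the
identity of Fine quoted in\,\cite{KR2}.

\begin{proof}
Multiplying \eqref{closed} by~$(t/q)^n$ and summing over~$n\geq 1$, we get
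\begin{equation*}
F(q,t) = 1+(1-q)\sum_{k\geq 1,\; i\geq 0} (-1)^k
\left( q^i-q^{-i-1} \right) t^{k(k+2i+1)/2}.
\end{equation*}
For the first formula, sum the two geometric series in~$i$. For the second, replace
$(q,t)$ by $(q^2,t^2)$ and put $m=k+2i+1$. The double sum becomes
\begin{equation*}
q^{-1} \sum_{1\leq k<m} \frac{(-1)^m-(-1)^k}{2} \left( q^{k-m}-q^{m-k} \right) t^{km},
\end{equation*}
and it remains to exchange $k$ and~$m$ in the terms containing~$q^{m-k}$.
\end{proof}

\end{document}
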